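\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{{\bf Perron's method for nonlocal equations\\ without barriers or H\"older estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C. Mou's existence theorem for the Dirichlet problem for uniformly elliptic, non-translation invariant nonlocal equations. A single density estimate shows that the Perron solution is continuous and attains the boundary data. The only outside result used is Vitali's covering lemma. The proof also weakens the exterior ball condition: it is enough that the exterior of the domain has positive upper density at each boundary point.
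\end{abstract}

\section{Introduction}

We study the solvability, in the viscosity sense, of
\begin{equation}\label{eq:main}
\left\{\begin{array}{rl} I(x,u(x),u(\cdot))=0&\text{in $\Omega$},\\ u=g&\text{in $\Omega^c$}.\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, $g$ is bounded and continuous in $\R^n$, and $I$ is a uniformly elliptic nonlocal operator of order $\sigma\in(0,2)$ whose dependence on $x$ is merely continuous.

The model case is the Bellman-Isaacs operator
\begin{equation}\label{eq:BI}
I(x,r,u)=\sup_{a\in\mathcal A}\inf_{b\in\mathcal B}\Big\{-\int_{\R^n}\delta_zu(x)K_{ab}(x,z)\,dz+b_{ab}(x)\cdot\nabla u(x)+c_{ab}(x)r+f_{ab}(x)\Big\},
\end{equation}
where $\delta_zu$ is the increment defined in Section 2. We work with the kernels introduced by R. Schwab and L. Silvestre in \cite{SS}. They may be nonsymmetric, are bounded above only on average, and may vanish on most of each annulus.

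When a comparison principle holds, it gives the continuity of the solution produced by H. Ishii's version \cite{Is} of Perron's method. For nonlocal equations this route is provided by the work of G. Barles, E. Chasseigne and C. Imbert \cite{BCI,BI} and of L. Caffarelli and L. Silvestre \cite{CS}. For general $x$-dependent operators, comparison is known only under further assumptions, see C. Mou and A. \'Swi\k{e}ch \cite{MS}. Existence for certain classes of such operators is due to D. Kriventsov \cite{Kri} and J. Serra \cite{Se}. The general result is Theorem 5.6 of C. Mou \cite{M1}, which solves \eqref{eq:main} under the uniform exterior ball condition. Besides Perron's method, its proof has three ingredients: the weak Harnack inequality of \cite{SS}, an iteration over scales leading to a H\"older estimate, and a construction of barriers and of continuous sub- and supersolutions equal to $g$ in $\Omega^c$. A similar scheme is used for integro-PDEs in \cite{M2}. We replace all three ingredients by one statement, Theorem \ref{thm:den}, which we prove directly.

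In Section 3, we define $w$ as the supremum of all continuous subsolutions. The idea of admitting only continuous subsolutions, and of estimating $w$ from above through the individual members of the family, comes from S. Koike \cite{Ko} and from \cite{M1}. Unlike \cite{M1}, we only ask that $u\le g$ in $\Omega^c$, so we need no barriers to start. The usual bump construction then gives a supersolution inequality not only in $\Omega$ but also at boundary points where $w<g$, in the spirit of the generalized Dirichlet condition of \cite{BCI,CIL}.

In Section 4, we show that a supersolution, or an infimum of supersolutions, is close to its lower limit at a point outside a set of density zero. Such a property is classical for superharmonic functions; see N. Liao \cite{Li} for related results in divergence form. Our proof tests with a bump function, as in L. Silvestre \cite{Si}. It then uses the ink-spots covering of Krylov and Safonov, in the form given by C. Imbert and L. Silvestre \cite[Lemma 2.1]{IS}, and sums over disjoint layers as in De Giorgi's method. It is short because every admissible kernel, centered near the boundary of a ball, charges every subset that nearly fills the ball (Lemma \ref{lem:mass}). Thus one contact point suffices, and no barrier is needed to spread positivity. A similar use of symmetry, for half-spaces, appears in \cite[Lemma 5.1]{M1}.

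In Section 5, we apply this result to $w$ from both sides. A discontinuity in $\Omega$ would split a ball into two sets of density zero. A failure of the boundary condition would force the exterior of $\Omega$ to have density zero. This proves the existence theorem, Theorem \ref{thm:main}, which contains \cite[Theorem 5.6]{M1}. It also covers domains with exterior cones, a case raised in \cite[Remark 5.3]{M1}. The argument is qualitative. We do not reprove the H\"older estimate of \cite{M1}, which is no longer needed for existence, and we do not consider the degenerate equations of \cite[Section 5.2]{M1}.

\section{Notation and definitions}

The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We write $|E|$ for Lebesgue outer measure. A set $E$ has \emph{density zero} at $x$ if $|E\cap B_r(x)|/|B_r|\to0$ as $r\to0$. For a bounded function $u$ on $\R^n$ we put
\[
u^*(x)=\lim_{r\to0}\sup_{B_r(x)}u,\qquad u_*(x)=\lim_{r\to0}\inf_{B_r(x)}u.
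\]
A \emph{test function} is a bounded $C^2$ function on $\R^n$. Maxima and minima are always taken over $\R^n$.

Fix $0<\sigma<2$, $0<\lambda\le\Lambda$, $0<\mu\le 1$ and $C_0\ge0$, with $C_0=0$ if $\sigma<1$. Let $\mathcal L$ be the class of kernels $K$ such that, for every $\delta>0$ and $R_\delta:=B_{2\delta}\setminus B_\delta$,
\begin{itemize}
\item[(H0)] $K\ge0$;
\item[(H1)] $\int_{R_\delta}K(z)\,dz\le(2-\sigma)\Lambda\delta^{-\sigma}$;
\item[(H2)] $\big|\int_{R_\delta}zK(z)\,dz\big|\le\Lambda|1-\sigma|\delta^{1-\sigma}$;
\item[(H3)] $K\ge(2-\sigma)\lambda\delta^{-n-\sigma}$ on a set $A_\delta\subset R_\delta$ with $A_\delta=-A_\delta$ and $|A_\delta|\ge\mu|R_\delta|$.
\end{itemize}
For a test function $\varphi$, let
\[
\delta_z\varphi(x):=\left\{\begin{array}{ll}
\varphi(x+z)-\varphi(x)&\text{if $\sigma<1$},\\
\varphi(x+z)-\varphi(x)-\mathbf 1_{B_1}(z)\nabla\varphi(x)\cdot z&\text{if $\sigma=1$},\\
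\varphi(x+z)-\varphi(x)-\nabla\varphi(x)\cdot z&\text{if $\sigma>1$},
\end{array}\right.
\]
and
\[
P\varphi(x):=\inf_{K\in\mathcal L}\int_{\R^n}\delta_z\varphi(x)K(z)\,dz-C_0|\nabla\varphi(x)|.
\]
The operator $P$ is superadditive and positively homogeneous, and it ignores additive constants.

The operator $I$ assigns a real number $I(x,r,\varphi)$ to each $x\in\Omega$, $r\in\R$ and test function $\varphi$. It is \emph{uniformly elliptic} if, for some modulus of continuity $m$,
\begin{equation}\label{eq:ell}
I(x,r,\varphi+\psi)\le I(x,s,\varphi)-P\psi(x)+m(|r-s|)
\end{equation}
for all $x\in\Omega$, $r,s\in\R$ and test functions $\varphi,\psi$. This is the condition in \cite[Section 4]{M1}, whose two inequalities turn into each other when the two functions are exchanged. Keeping the labels of \cite{M1}, we also assume, for every test function $\varphi$:
\begin{itemize}
\item[(A0)] $I(x,r,\varphi)$ is continuous in $(x,r)\in\Omega\times\R$;
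\item[(A2)] $I(x,r,\varphi)$ is nondecreasing in $r$.
\end{itemize}
By \eqref{eq:ell}, adding a constant to $\varphi$ does not change $I(x,r,\varphi)$. Moreover, since $P$ is nonnegative at a minimum point,
\begin{equation}\label{eq:touch}
I(x,r,\varphi)\le I(x,r,\psi)\quad\text{if $\psi-\varphi$ has a maximum at $x$.}
\end{equation}

\begin{definition}
A bounded upper semicontinuous function $u$ on $\R^n$ is a viscosity subsolution of $I=0$ in $\Omega$ if $I(x,u(x),\varphi)\le0$ for every test function $\varphi$ and every maximum point $x\in\Omega$ of $u-\varphi$. It is a viscosity subsolution of \eqref{eq:main} if also $u\le g$ in $\Omega^c$. Supersolutions are defined in the same way, with lower semicontinuity, minimum points and reversed inequalities. A viscosity solution is a function that is both; in particular it is continuous in $\R^n$.
\end{definition}

We need two facts about the kernels. The first is the usual scaling bound.

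\begin{lemma}\label{lem:bump}
For each $\beta\in C_c^\infty(\R^n)$ there is a constant $C_\beta$ such that, for all $p\in\R^n$ and $0<r\le1$, the function $\beta_{p,r}:=\beta(\frac{\cdot-p}{r})$ satisfies $|P\beta_{p,r}|\le C_\beta r^{-\sigma}$ in $\R^n$.
\end{lemma}
\begin{proof}
The gradient term is at most $CC_0r^{-1}\le CC_0r^{-\sigma}$, because $C_0=0$ unless $\sigma\ge1$. If $\sigma=1$, then (H2) lets us replace $B_1$ in the definition of $\delta_z$ by $B_{2^{-i}}$, where $r/2<2^{-i}\le r$, without changing the integral. After this replacement, Taylor's formula gives
\[
|\delta_z\beta_{p,r}(x)|\le C\min\{(|z|/r)^{q},(|z|/r)^{q'}\},
\]
with $(q,q')=(0,1)$, $(0,2)$, $(1,2)$ for $\sigma<1$, $\sigma=1$, $\sigma>1$ respectively. In each case $q<\sigma<q'$. Summing (H1) over the annuli $R_{2^jr}$, $j\in\mathbb Z$, bounds the integral by $Cr^{-\sigma}$.
\end{proof}

The second is the only place where (H3) is used.

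\begin{lemma}\label{lem:mass}
There is $\eta\in(0,1)$, depending only on $n,\sigma,\lambda,\mu$, with the following property. Let $B$ be a ball of radius $d$, let $p\in\partial B$, and let $G\subset B$ be open with $|B\setminus G|<\eta|B|$. Then there is $\chi\in C_c^\infty(G)$ such that $0\le\chi\le1$ and
\[
P\chi\ge\eta d^{-\sigma}\quad\text{in $B_{\eta d}(p)\setminus\supp\chi$}.
\]
\end{lemma}
\begin{proof}
Write $H:=B-p=B_d(de)$ with $|e|=1$, and let $R:=R_{\tau d}$. A point $z\in R$ outside $H\cup(-H)$ satisfies $|z\cdot e|\le|z|^2/(2d)\le\tau|z|$. We can therefore fix $\tau=\tau(n,\mu)>0$ so small that
\[
|R\setminus(H\cup(-H))|\le\tfrac\mu4|R|.
\]
Choose a compact set $S\subset G$ with $|B\setminus S|<\eta|B|$, and $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ on $S$. Let $y\in B_{\eta d}(p)\setminus\supp\chi$ and $T:=S-y$. Since $B-y$ contains $B_{(1-\eta)d}(de)$,
\[
|H\setminus T|\le|H\setminus(B-y)|+|B\setminus S|\le(n+1)\eta|B|\le\tfrac\mu8|R|,
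\]
provided $\eta$ is small in terms of $n$ and $\mu$. Hence $|R\setminus(T\cup(-T))|\le\frac\mu2|R|$. For $K\in\mathcal L$, the set $A=A_{\tau d}$ in (H3) is symmetric, so
\[
2|A\cap T|\ge|A\cap(T\cup(-T))|\ge\tfrac\mu2|R|.
\]
Since $\chi$ vanishes near $y$, we obtain
\[
P\chi(y)=\inf_{K\in\mathcal L}\int_{\R^n}\chi(y+z)K(z)\,dz\ge(2-\sigma)\lambda(\tau d)^{-n-\sigma}\tfrac\mu4|R|=c\,d^{-\sigma},
\]
where $c=c(n,\sigma,\lambda,\mu)>0$. It remains to take $\eta\le c$.
\end{proof}

\section{Perron's method}

From now on, $\Omega$ is bounded and open, $g$ is bounded and continuous, $I$ satisfies \eqref{eq:ell}, (A0) and (A2), and $I_0:=\sup_\Omega|I(\cdot,0,0)|<\infty$.

\begin{lemma}\label{lem:bound}
There is a constant $M\ge\|g\|_\infty$ such that \eqref{eq:main} has a continuous viscosity subsolution bounded below by $-M$, and every viscosity subsolution of \eqref{eq:main} is bounded above by $M$.
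\end{lemma}
\begin{proof}
Let $p$ be a point of $\bar\Omega$ with largest first coordinate, and let $\eta d>\operatorname{diam}\Omega$. Apply Lemma \ref{lem:mass} with $G=B=B_d(p+de_1)$, a ball disjoint from $\Omega$. A large multiple $h$ of $\chi$ satisfies $h\ge0$ in $\R^n$ and $Ph>I_0$ in $\Omega$. Set $M:=\|g\|_\infty+\max h$ and $\psi:=M-h$, so that $\|g\|_\infty\le\psi\le M$. By (A2) and \eqref{eq:ell}, for $x\in\Omega$ and $r\ge0$,
\[
I(x,-r,-\psi)\le I_0-Ph(x)<0,\qquad I(x,r,\psi)\ge-I_0+Ph(x)>0.
\]
The first inequality and \eqref{eq:touch} show that $-\psi$ is a subsolution of \eqref{eq:main}. If a subsolution $u$ of \eqref{eq:main} exceeded $\psi$ somewhere, then $u-\psi$ would have a positive maximum at some $x\in\Omega$. This contradicts the second inequality with $r=u(x)$.
\end{proof}

Let $\mathcal F$ be the family of continuous viscosity subsolutions $u$ of \eqref{eq:main} with $u\ge-M$, and let
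\begin{equation}\label{eq:w}
w(x):=\sup_{u\in\mathcal F}u(x),\qquad x\in\R^n.
\end{equation}
Then $w$ is lower semicontinuous, $|w|\le M$, and $w\le g$ in $\Omega^c$.

If $u\le U$, $u(x)=U(x)$, and $U-\varphi$ has a maximum at $x$, then so does $u-\varphi$. This shows that $\mathcal F$ is closed under finite maxima. It also shows that $u+\theta(g-u)\in\mathcal F$ whenever $u\in\mathcal F$ and $\theta:\R^n\to[0,1]$ is continuous and vanishes on $\bar\Omega$. Consequently
\begin{equation}\label{eq:ext}
w=g\quad\text{in $\R^n\setminus\bar\Omega$}.
\end{equation}

In the next lemma the point $x_0$ is allowed to lie on $\partial\Omega$.

\begin{lemma}\label{lem:per}
Let $\varphi$ be a test function such that $w-\varphi$ has a minimum at a point $x_0\in\Omega\cup\{w<g\}$. Then for all $\epsilon,\rho>0$ there is $x\in\Omega\cap B_\rho(x_0)$ with $I(x,w(x_0),\varphi)>-\epsilon$.
\end{lemma}
\begin{proof}
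We may assume that $\varphi\le w$, with equality at $x_0$. Suppose that $I(\cdot,w(x_0),\varphi)\le-\epsilon$ in $\Omega\cap B_\rho(x_0)$. Either $x_0\in\Omega$ or $\varphi(x_0)<g(x_0)$. So, choosing $\tau>0$ small and then decreasing $\rho$, we can arrange that
\[
m(2\tau)\le\frac\epsilon2,\qquad|\varphi-w(x_0)|\le\tau\ \text{ in $B_\rho(x_0)$},\qquad\varphi+\tau\le g\ \text{ in $B_\rho(x_0)\setminus\Omega$}.
\]
Take $\beta\in C_c^\infty(B_\rho(x_0))$ with $0\le\beta\le1=\beta(x_0)$. Let $\psi:=\varphi+t(2\beta-1)$, where $0<t\le\tau$ and $2tC_\beta\le\epsilon/2$. By \eqref{eq:ell} and Lemma \ref{lem:bump},
\begin{equation}\label{eq:psi}
I(x,\psi(x),\psi)\le-\epsilon+2tC_\beta+m(2\tau)\le0\quad\text{for $x\in\Omega\cap B_\rho(x_0)$}.
\end{equation}
Outside $B_\rho(x_0)$ we have $\psi<w$. It follows that $\psi\le g$ in all of $\Omega^c$, and that the open sets $\{u>\psi\}$, $u\in\mathcal F$, cover the compact set $\bar\Omega\setminus B_\rho(x_0)$. Taking a finite maximum, we find one $u\in\mathcal F$ with $u>\psi$ on this set.

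Let $U:=\max\{u,\psi\}$. At points of $\Omega$ where $U=u$, the subsolution inequality for $U$ follows from that for $u$. The other points of $\Omega$ lie in $B_\rho(x_0)$, and there it follows from \eqref{eq:touch} and \eqref{eq:psi}. Thus $U\in\mathcal F$. This is impossible, since $U(x_0)\ge w(x_0)+t$.
\end{proof}

\begin{theorem}\label{thm:per}
The function $w$ is a viscosity supersolution, and $w^*$ is a viscosity subsolution, of $I=0$ in $\Omega$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{lem:per} and (A0). For the second, let $\varphi\ge w^*$ be a test function with equality at $x_0\in\Omega$. Let $B_\rho(x_0)\subset\Omega$, take $\beta$ as in the previous proof, and let $t:=\rho/(1+C_\beta)$. Since $w^*>\varphi-t\beta$ at $x_0$, some $u\in\mathcal F$ exceeds $\varphi-t\beta$ somewhere. This can happen only in $B_\rho(x_0)$, so $u-(\varphi-t\beta)$ has a positive maximum at some $y\in B_\rho(x_0)$. Then $u(y)\ge\varphi(y)-\rho$, and (A2) and \eqref{eq:ell} give
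\[
I(y,\varphi(y)-\rho,\varphi)\le I(y,u(y),\varphi)\le I(y,u(y),\varphi-t\beta)+tC_\beta\le\rho.
\]
Letting $\rho\to0$ and using (A0), we get $I(x_0,w^*(x_0),\varphi)\le0$.
\end{proof}

To prove continuity we only need the following consequence of the equation.

\begin{definition}\label{def:P}
Let $v$ be bounded and lower semicontinuous in $\R^n$, and let $D\subset\R^n$ be any set. We say that $Pv\le C_1$ in $D$ if, whenever $\varphi$ is a test function and $v-\varphi$ has a minimum at $y\in D$, every neighborhood of $y$ contains a point where $P\varphi\le C_1$.
\end{definition}

\begin{corollary}\label{cor:P}
Let $C_1:=I_0+m(M)+1$. Then $Pw\le C_1$ in $\Omega\cup\{w<g\}$, and $P(-u)\le C_1$ in $\Omega$ for every $u\in\mathcal F$.
\end{corollary}
\begin{proof}
For $x\in\Omega$ and $|r|\le M$, \eqref{eq:ell} gives
\[
P\varphi(x)\le I_0+m(M)-I(x,r,\varphi),\qquad P\varphi(x)\le I_0+m(M)+I(x,r,-\varphi).
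\]
Combine the first inequality with Lemma \ref{lem:per} for $\epsilon=1$, and the second with the definition of a subsolution.
\end{proof}

\section{A density estimate}

We will use Vitali's covering lemma in the following form: any family of balls in $\R^n$ with bounded radii has a countable disjoint subfamily whose concentric fivefold dilates cover the union of the family.

\begin{theorem}\label{thm:den}
Let $\mathcal V$ be a nonempty, uniformly bounded family of lower semicontinuous functions in $\R^n$, let $V:=\inf_{v\in\mathcal V}v$, and let $\ell>V_*(x_0)$. Assume that there are a constant $C_1$ and a neighborhood $O$ of $x_0$ such that
\[
Pv\le C_1\quad\text{in $O\cap\{v<\ell\}$,\quad for every $v\in\mathcal V$}.
\]
Then $\{V\ge\ell\}$ has density zero at $x_0$.
\end{theorem}
\begin{proof}
We may take $x_0=0$. Let $\eta$ be given by Lemma \ref{lem:mass}, fix $\beta\in C_c^\infty(B_1)$ with $0\le\beta\le1=\beta(0)$, and define $N>2$ by
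\begin{equation}\label{eq:N}
(N-2)\eta-2C_\beta\eta^{-\sigma}=1.
\end{equation}
Fix an integer $k\ge1$. It suffices to prove that
\begin{equation}\label{eq:goal}
|\{V\ge\ell\}\cap B_r|\le\frac{15^n}{\eta k}|B_r|\quad\text{for all sufficiently small $r$}.
\end{equation}

Choose $t>0$ with $N^kt<\ell-V_*(0)$. After adding one constant to $\ell$ and to all members of $\mathcal V$, we have $V_*(0)=t/2$, and so $N^kt<\ell$. Choose $0<\rho<1$ such that $B_{2\rho}\subset O$ and $V>0$ in $B_{2\rho}$. Take a smooth function $\zeta\le0$ that vanishes in $B_\rho$ and equals $-\sup|V|$ outside $B_{2\rho}$. Then $\zeta\le V$ in $\R^n$, and $P\zeta\ge-C_2$ for some constant $C_2$ by Lemma \ref{lem:bump}.

Now let $r>0$ be any radius such that
\begin{equation}\label{eq:r}
5r<\rho\quad\text{and}\quad t(2r)^{-\sigma}>C_1+C_2.
\end{equation}
Since $V_*(0)<t$, there is $v\in\mathcal V$ with $\inf_{B_r}v<t$. The sets
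\[
E_j:=\{v\le N^jt\},\qquad j=0,\dots,k,
\]
are closed, increase with $j$, and meet $B_r$.

\medskip
Step 1. Let $0\le j<k$ and $x\in B_r\setminus E_j$. Put $d:=\operatorname{dist}(x,E_j)\in(0,2r)$ and $B:=B_d(x)$. We claim that
\begin{equation}\label{eq:ball}
|B\cap E_{j+1}|\ge\eta|B|.
\end{equation}
Suppose not. Pick $p\in\partial B\cap E_j$, and let $\chi$ be given by Lemma \ref{lem:mass} for $G=B\setminus E_{j+1}$. With $s:=N^jt$, define
\[
\varphi:=\zeta+2s\,\beta_{p,\eta d}+(N-2)s\,\chi,\qquad D:=B_{\eta d}(p)\setminus\supp\chi.
\]
The set $D$ is open, and $p\in D\subset B_{5r}\subset B_\rho$. On $\supp\chi$ we have $\varphi\le Ns<v$. At all other points outside $D$ we have $\varphi=\zeta\le v$. On the other hand, $v(p)\le s<2s=\varphi(p)$. Hence $v-\varphi$ has a negative minimum at some $y\in D$. Since $v(y)<\varphi(y)\le2s<\ell$, the point $y$ belongs to $O\cap\{v<\ell\}$.

However, Lemmas \ref{lem:bump} and \ref{lem:mass}, together with \eqref{eq:N} and \eqref{eq:r}, show that throughout $D$
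\[
P\varphi\ge-C_2-2sC_\beta(\eta d)^{-\sigma}+(N-2)s\,\eta d^{-\sigma}=-C_2+sd^{-\sigma}>C_1.
\]
This contradicts the hypothesis on $v$ and proves \eqref{eq:ball}.

\medskip
Step 2. For fixed $j<k$, the balls of Step 1 cover $B_r\setminus E_j$ and lie in $B_{3r}\setminus E_j$. Let $\{B^i\}$ be a disjoint subfamily given by Vitali's lemma. By \eqref{eq:ball},
\[
|B_r\setminus E_k|\le|B_r\setminus E_j|\le5^n\sum_i|B^i|\le\frac{5^n}{\eta}\,|B_{3r}\cap(E_{j+1}\setminus E_j)|.
\]
The layers $E_{j+1}\setminus E_j$ are disjoint. Summing over $j=0,\dots,k-1$ therefore gives
\[
k\,|B_r\setminus E_k|\le\frac{5^n}{\eta}|B_{3r}|.
\]
Finally, $v\ge V$ and $\ell>N^kt$, so $\{V\ge\ell\}$ does not meet $E_k$. This proves \eqref{eq:goal}.
\end{proof}

\section{Continuous solutions}

We return to the function $w$ in \eqref{eq:w}. Since $w$ is lower semicontinuous, it is continuous at $x_0$ exactly when $w(x_0)=w^*(x_0)$.

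\begin{lemma}\label{lem:cont}
The function $w$ is continuous in $\Omega$. If $x_0\in\partial\Omega$ and
\begin{equation}\label{eq:dens}
\limsup_{r\to0}\frac{|B_r(x_0)\setminus\bar\Omega|}{|B_r|}>0,
\end{equation}
then $w$ is continuous at $x_0$ and $w(x_0)=g(x_0)$.
\end{lemma}
\begin{proof}
For $x_0\in\bar\Omega$ and $\ell\in\R$, we have the following two statements.
\begin{itemize}
\item[(a)] If $\ell>w(x_0)$, and either $x_0\in\Omega$ or $\ell<g(x_0)$, then $\{w\ge\ell\}$ has density zero at $x_0$.
\item[(b)] If $\ell<w^*(x_0)$, and either $x_0\in\Omega$ or $\ell>g(x_0)$, then $\{w\le\ell\}$ has density zero at $x_0$.
\end{itemize}
For (a), let $O:=\Omega\cup\{g>\ell\}$. Then $O\cap\{w<\ell\}\subset\Omega\cup\{w<g\}$. By Corollary \ref{cor:P}, Theorem \ref{thm:den} applies to $\mathcal V=\{w\}$. For (b), let $O:=\Omega\cup\{g<\ell\}$. Each $u\in\mathcal F$ satisfies $u\le g$ in $\Omega^c$, so $O\cap\{u>\ell\}\subset\Omega$. By Corollary \ref{cor:P}, Theorem \ref{thm:den} applies at the level $-\ell$ to $\mathcal V=\{-u:u\in\mathcal F\}$, for which $V=-w$ and $V_*=-w^*$.

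Let $x_0\in\Omega$. If $w(x_0)<\ell<w^*(x_0)$ for some $\ell$, then both $\{w\ge\ell\}$ and $\{w\le\ell\}$ have density zero at $x_0$, which is absurd. Thus $w$ is continuous at $x_0$.

Let $x_0\in\partial\Omega$ satisfy \eqref{eq:dens}. If $w(x_0)<\ell<g(x_0)$ for some $\ell$, then by \eqref{eq:ext} the set $\{w\ge\ell\}$ contains $B_r(x_0)\setminus\bar\Omega$ for small $r$. This contradicts (a). In the same way, $g(x_0)<\ell<w^*(x_0)$ contradicts (b). Hence $g(x_0)\le w(x_0)\le w^*(x_0)\le g(x_0)$.
\end{proof}

An exterior ball at $x_0$ makes the upper limit in \eqref{eq:dens} at least $1/2$, and an exterior cone makes it positive. The following theorem therefore includes every bounded domain with the uniform exterior ball condition.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded open set satisfying \eqref{eq:dens} at every $x_0\in\partial\Omega$. Let $0<\sigma<2$, and let $g$ be bounded and continuous in $\R^n$. If $I$ is uniformly elliptic, {\rm (A0)} and {\rm (A2)} hold, and $I(\cdot,0,0)$ is bounded in $\Omega$, then \eqref{eq:main} has a viscosity solution.
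\end{theorem}
\begin{proof}
By Lemma \ref{lem:cont} and \eqref{eq:ext}, the bounded function $w$ is continuous in $\R^n$ and equals $g$ in $\Omega^c$. Since $w^*=w$, Theorem \ref{thm:per} shows that it is both a subsolution and a supersolution.
\end{proof}

\begin{corollary}
Let $\Omega$, $\sigma$ and $g$ be as in Theorem \ref{thm:main}, and let $I$ be given by \eqref{eq:BI}. Suppose that the families $\{b_{ab}\}$, $\{c_{ab}\}$, $\{f_{ab}\}$ are uniformly bounded and equicontinuous in $\Omega$, with $c_{ab}\ge0$, and with $b_{ab}\equiv0$ if $\sigma<1$. Suppose also that $K_{ab}(x,\cdot)\in\mathcal L$ for all $x,a,b$, and that $\{K_{ab}(\cdot,z)\}_{a,b,z}$ is equicontinuous in $\Omega$. Then \eqref{eq:main} has a viscosity solution.
\end{corollary}
\begin{proof}
Inequality \eqref{eq:ell} holds with $C_0=\sup_{a,b}\|b_{ab}\|_\infty$ and $m(r)=r\sup_{a,b}\|c_{ab}\|_\infty$. Condition (A2) and the bound on $I(\cdot,0,0)$ are clear. For (A0), fix a test function. By (H1), the part of the integral in \eqref{eq:BI} outside $B_R\setminus B_{1/R}$ tends to zero as $R\to\infty$, uniformly in $x\in\Omega$, $a$ and $b$. The remaining part is continuous in $x$, uniformly in $a$ and $b$. So (A0) holds and Theorem \ref{thm:main} applies.
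\end{proof}

\end{document}
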